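\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[a4paper, total={6in, 8.8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tu}{\tilde u}
\newcommand{\tU}{\tilde U}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\up}{\underline{p}}
\newcommand{\hp}{\hat p}
\newcommand{\htau}{\hat\tau}
\DeclareMathOperator{\sinc}{sinc}

\title{Orbitally stable traveling waves of the suspension bridge equation on an infinite strip for every speed $0<c\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the orbital stability of traveling waves of the suspension bridge equation on the strip $\R\times(-d_2,d_2)$. For an individual wave, stability has so far been verified only at isolated speeds and with computer assistance, even in one dimension. For every speed $c\in(0,1]$, we construct a planar pulse and a critical half-width $D(c)$ with $\pi/c<D(c)\le C/c$. The pulse is orbitally stable in the full energy space if $d_2<D(c)$, and orbitally unstable if $d_2>D(c)$. Two-dimensional waves bifurcate from it at $d_2=D(c)$, whereas none exist if $d_2\le\pi/c$. The proof is analytic. It rests on rewriting the profile equation as an oscillator with variable damping, and on a reduction of the linearized problem to a second-order problem on a bounded interval.
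\end{abstract}

\section{Introduction}

The purpose of this paper is to prove the orbital stability of traveling waves, for a whole interval of speeds, for the suspension bridge equation
\begin{equation}\label{eq:pde}
\partial_t^2v=-\Delta^2v-e^v+1\quad\text{in }\Omega=\R\times(-d_2,d_2),\qquad
\partial_{x_2}v=\partial_{x_2}^3v=0\quad\text{on }\partial\Omega .
\end{equation}
A wave $v=u(x_1-ct,x_2)$ of speed $c\in(0,\sqrt2)$ is given by a decaying solution of
\begin{equation}\label{eq:profile}
\mathbb F(u):=\Delta^2u+c^2\partial_{x_1}^2u+e^u-1=0
\end{equation}
with the same boundary conditions. We call the wave \emph{planar} if it does not depend on $x_2$. It then solves the equation of Chen and McKenna \cite{CM},
\begin{equation}\label{eq:ode}
u''''+c^2u''+e^u-1=0 .
\end{equation}

Much is known about existence. Homoclinic solutions of \eqref{eq:ode} were obtained in \cite{SvdB} for almost every $c\in(0,\sqrt2)$, in \cite{SW} for $c<0.7427$, and in \cite{BBLM} for $c^2\in[0.5,1.9]$. For $c=1.3$ there are at least 36 of them \cite{BHMP}. Two-dimensional waves were computed in \cite{HM}, and periodic ones were validated in \cite{ABL}.

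Less is known about stability. In one dimension, Benci and Fortunato \cite{BF} found stable sets of energy minimizers. There the speed is a Lagrange multiplier and cannot be prescribed, and the sets are not shown to consist of a single orbit. To prove that a given wave is stable by the theory of \cite{GSS}, one has to count the negative eigenvalues of $D\mathbb F(u)$, identify its kernel, and find the sign of a slope $\theta$. Nagatou, Plum and McKenna \cite{NPM} did this with computer assistance for \eqref{eq:ode} at $c=1.3$. Such properties of a primary pulse serve as hypotheses in the study of multi-pulses in \cite{KPS}. For polynomial nonlinearities, \cite{IPS} gives a stability criterion, with the slope evaluated numerically.

The work closest to ours is that of van der Aalst and Cadiot \cite{AC}. Their main theorem, again computer-assisted, provides a two-dimensional wave for $c=1.2$ and $d_2=\pi/0.24$. In the class of functions even in $x_2$, it has exactly one negative eigenvalue, satisfies $\theta>0$, and is orbitally stable.

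We obtain these three conclusions, with no symmetry assumption on the perturbations, in the entire parameter region
\[
0<c\le1,\qquad 0<d_2\le\pi/c .
\]
More precisely, Theorem \ref{thm:main} gives for each $c\in(0,1]$ a planar pulse and a number $D(c)\in(\pi/c,C/c]$ such that the pulse is orbitally stable if $d_2<D(c)$ and orbitally unstable if $d_2>D(c)$. In particular, the one-dimensional beam equation has an orbitally stable wave of every speed in $(0,1]$. On the strip of \cite{AC} there is a stable wave of every speed $c\le0.24$, and of every speed $c\le0.48$ in the symmetry class used there. Planarity cannot be avoided in the region above, since by Theorem \ref{thm:2d} every wave with $cd_2\le\pi$ is planar. That theorem also yields non-planar waves of every speed $c\in(0,1]$, on strips of half-width close to $D(c)$.

We expect the stability threshold to exist for $1<c<\sqrt2$ as well, but we have not been able to prove this. We also do not decide the stability of the non-planar waves. Thus the particular waves of \cite{AC,NPM} are not covered.

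The waves are found by shooting along the stable manifold, in the tradition of \cite{AT,PT}. We use coordinates in which \eqref{eq:ode} becomes a damped oscillator coupled to a Riccati equation, and in one estimate we borrow the unknown $|u'|^{3/2}$ from \cite{BV}. The resulting pulse has one deep trough and a comparatively small tail. The main observation for stability is that, at a zero of $u$, the translation mode $u'$ satisfies a natural boundary condition of the linearized problem. This lets us split off the tail and leaves the operator $-\partial_x^2-c^2$ on a bounded interval. The numerical inequalities we use are evaluations of elementary functions and can be checked on a calculator.

The paper is organized as follows. Section \ref{sec:setup} introduces the notation and the first-order system. The pulse is constructed in Section \ref{sec:existence}, using bounds derived in Section \ref{sec:bounds}. The linearized operator is studied in Section \ref{sec:stability}, and the theorems are stated and proved in Section \ref{sec:results}.

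\section{Set-up}\label{sec:setup}

\subsection{The evolution problem}

Let $W(u)=e^u-1-u$, let $H^2_N=\{v\in H^2(\Omega):\partial_{x_2}v=0\text{ on }\partial\Omega\}$, and let $X=H^2_N\times L^2(\Omega)$. Since $H^2_N\subset L^\infty$, standard semilinear theory gives a smooth local flow of \eqref{eq:pde} for $U=(v,w)=(v,\partial_tv)\in X$, which conserves
\[
\mathcal E(U)=\int_\Omega\tfrac12w^2+\tfrac12(\Delta v)^2+W(v),\qquad
\mathcal P(U)=\int_\Omega w\,\partial_{x_1}v .
\]
The energy controls $\|\partial_tv\|_2$ and $\|\Delta v\|_2$. Hence solutions are global, and the time-$t$ maps are Lipschitz on bounded sets.

\begin{definition}
Let $\tu$ be a traveling wave, and let $\mathcal O$ be the set of $x_1$-translates of $\tU=(\tu,-c\,\partial_{x_1}\tu)$. The wave is \emph{orbitally stable} if for each $\epsilon>0$ there is $\delta>0$ such that $\|U(0)-\tU\|_X<\delta$ implies $\operatorname{dist}_X(U(t),\mathcal O)<\epsilon$ for all $t\ge0$. Otherwise it is \emph{orbitally unstable}.
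\end{definition}

For an even planar wave, put $L=\partial_x^4+c^2\partial_x^2+e^{\tu}$ on $L^2(\R)$. If $L$ is invertible on even functions, the slope used in \cite{AC} equals
\begin{equation}\label{eq:theta}
\theta=-2d_2\left(\|\tu'\|_2^2+4c^2\langle L^{-1}\tu'',\tu''\rangle\right).
\end{equation}

\subsection{A first-order system for planar waves}

Until the end of Section \ref{sec:stability} we fix $c\in(0,1]$. Define
\[
g(u)=\operatorname{sign}(u)\sqrt{2W(u)},\qquad G(u)=\int_0^ug(s)\,ds .
\]
The function $g$ is analytic, increasing and convex, with $g'(0)=1$ and $gg'=e^u-1$; see Lemma \ref{lem:g}. We consider the system
\begin{equation}\label{eq:sys}
u'=p,\qquad p'=-g(u)-\eta p,\qquad \eta'=\tfrac12(\eta^2+c^2)-g'(u).
\end{equation}

\begin{lemma}\label{lem:id}
Let $(u,p,\eta)$ solve \eqref{eq:sys}, and put $\tau=p''+c^2p$ and $\rho=\frac12p^2+G(u)$. Then $u$ solves \eqref{eq:ode}, and
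\begin{gather}
\tau=\eta g(u)+\tfrac12(\eta^2+c^2)p,\qquad \tau'=1-e^u,\qquad \rho'=-\eta p^2,\label{eq:tau}\\
pp''-\tfrac12p'^2+\tfrac12c^2p^2+W(u)=0.\label{eq:energy}
\end{gather}
On an interval where $\eta\ge0$, the values of $|\tau|$ at the zeros of $u$ are nonincreasing.
\end{lemma}

\begin{proof}
Differentiating the equation for $p$ gives $p''=-\eta p'-\frac12(\eta^2+c^2)p$. This yields the formula for $\tau$, and also \eqref{eq:energy}, because $(p'+\eta p)^2=2W(u)$. Next,
\[
\tau'=-\eta'p'+\eta g'p+(\eta'+g')p'=-gg'=1-e^u,
\]
which is \eqref{eq:ode}. The formula for $\rho'$ is immediate. Finally,
\[
N=p''^2+c^2p'^2+2(e^u-1)p'+2\int_0^ue^sg(s)\,ds
\]
satisfies $N'=2e^up(p'+g)=-2\eta e^up^2$, and $N=\tau^2$ where $u=0$.
\end{proof}

The left-hand side of \eqref{eq:energy} is a first integral of \eqref{eq:ode}. Where $p\ne0$, identity \eqref{eq:energy} reads
\begin{equation}\label{eq:sqrt}
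\big(|p|^{1/2}\big)''+\tfrac14c^2|p|^{1/2}=-\tfrac12W(u)|p|^{-3/2}\le0 .
\end{equation}
By Sturm comparison, an interval on which $p\neq0$ has length at most $2\pi/c$.

\section{Proof of existence}\label{sec:existence}

\subsection{Tails and the return map}

System \eqref{eq:sys} has the equilibrium $O=(0,0,\sqrt{2-c^2})$. Its stable manifold is two-dimensional and is locally a graph over the $(u,p)$-plane. We follow this manifold until the minima of $u$ reach a depth $a_*=a_*(c)$. For $c\ge0.005$ this depth is given in Table \ref{tab}, and for $c<0.005$ we take $a_*=1/c$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|ccc}
$c$&$a_*$&$\eta_*$&$p_*$&$h_*$&$\eta_*p_*\ge$&$\frac{c^2h_*}4+\frac{R(h_*)}{p_*^2}\le$&$\Phi(h_*)\ge$\\[2pt]\hline
$[0.9,1]$&0.75&0.76&1.08&1.85&0.82&0.81&5.09\\
$[0.45,0.9)$&1.15&0.76&1.63&2.75&1.23&1.20&10.2\\
$[0.04,0.45)$&3.9&0.76&5&6.4&3.80&3.64&121\\
$[0.005,0.04)$&13&0.63&13.4&9.5&8.44&7.73&1000
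\end{tabular}
\caption{The depth $a_*$ and the constants used in Section \ref{sec:bounds}. In each row $\ue(a_*)\ge\eta_*$ and $\up(a_*)\ge p_*$. The functions $\ue$, $\up$, $R$, $\Phi$ are defined in \eqref{eq:ue} and \eqref{eq:functions}.}\label{tab}
\end{table}

For $0<a\le a_*$ we put
\begin{equation}\label{eq:ue}
\ue(a)=\sqrt{2g'(-a)-c^2}.
\end{equation}
This is decreasing in $a$, and our choice of $a_*$ ensures that
\begin{equation}\label{eq:astar}
\ue(a_*)\ge0.76\,c,\qquad\text{and}\qquad e^{-a_*/2}\ge0.685\,c^2\ \text{ if }c\ge0.005 .
\end{equation}
For $c<0.005$ the first inequality follows from $g'(-a)\ge(1-e^{-a})/\sqrt{2a}$.

A \emph{tail of depth} $a\in(0,a_*]$ is a solution of \eqref{eq:sys} on a half-line $[\xi,\infty)$ which converges to $O$ and satisfies $p(\xi)=0$ and $u(\xi)=\min u=-a$. We identify a tail with its initial point. On a tail, and on its continuation to the left for as long as $u\ge-a$, we have
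\begin{equation}\label{eq:damp}
\eta\ge\ue(a).
\end{equation}
Indeed, $\eta'\le\frac12(\eta^2-\ue(a)^2)$ there. If $\eta$ were below $\ue(a)$ at some point, it would remain so and could not converge to $\sqrt{2-c^2}$.

\begin{lemma}\label{lem:return}
A tail of depth $a$, defined on $[\xi_4,\infty)$, extends as a solution of \eqref{eq:sys} through points $\xi_0<\xi_1<\xi_2<\xi_3<\xi_4$ such that $\xi_0,\xi_2,\xi_4$ are consecutive simple zeros of $p$ and
\[
u(\xi_0)<0,\qquad u(\xi_1)=0,\qquad h:=u(\xi_2)>0,\qquad u(\xi_3)=0 .
\]
\end{lemma}

\begin{proof}
Continue $u$ to the left as a solution of \eqref{eq:ode}. Since $p'(\xi_4)>0$, at first $p<0$. By \eqref{eq:sqrt} this holds on an interval of length at most $2\pi/c$, on which $|p|^{1/2}$ is concave and hence $u$ is bounded. So the solution does not blow up, and it reaches a zero $\xi_2$ of $p$. On $(\xi_2,\xi_4)$, the solution of \eqref{eq:sys} is continued by $\eta=-(p'+g(u))/p$. This function is bounded below by \eqref{eq:damp}, and above because $\eta'\ge-g'(u)$. Thus \eqref{eq:sys} holds up to $\xi_2$. There $g(h)=-p'\ge0$ and $\rho\ge\rho(\xi_4)>0$, so $h>0$.

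In the same way, $p>0$ on an interval $(\xi_0,\xi_2)$ with $p(\xi_0)=0$ and $p'(\xi_0)\ge0$. If $u(\xi_0)\ge0$, the preceding argument would give $p'(\xi_0)=-g(u(\xi_0))<0$. Hence $u(\xi_0)<0$, and \eqref{eq:energy} gives $p'(\xi_0)=-g(u(\xi_0))>0$. In particular, $\eta=-(p'+g(u))/p$ is smooth at $\xi_0$.
\end{proof}

We write $p_j,\eta_j,\tau_j$ for the values at $\xi_j$. The map $\Pi$ that sends a tail to $(u(\xi_0),0,\eta_0)$ is continuous, because the zeros of $p$ are simple.

\subsection{The shooting argument}

The following estimate is proved in Section \ref{sec:bounds}.

\begin{lemma}\label{lem:over}
Every tail of depth $a_*$ has $\eta_0<0$.
\end{lemma}

\begin{lemma}\label{lem:pulse}
There is a tail with $\eta_0=0$.
\end{lemma}

\begin{proof}
On the local stable manifold $\eta>0$, so $\rho$ decreases. Its points with $p=0$ and $u<0$ therefore form a continuous path of tails $\gamma(s)$, $0<s\le1$, with $\gamma(s)\to O$ as $s\to0$. Since $\xi_4-\xi_0\le4\pi/c$, also $\Pi\gamma(s)\to O$.

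Suppose that a tail of depth $a$ has $a':=-u(\xi_0)\le a_*$. The argument for \eqref{eq:damp} gives $\eta\ge\ue(a_*)$ on $[\xi_0,\infty)$. By \eqref{eq:tau} and the Cauchy--Schwarz inequality,
\[
G(-a')-G(-a)\ge\ue(a_*)\int_{\xi_3}^{\xi_4}p^2\ge\ue(a_*)\frac{ca^2}{2\pi}.
\]
So its image under $\Pi$ is a deeper tail, and this can be repeated only finitely often. We replace $\gamma$ by $\Pi\gamma$ until the depth $a_*$ is reached somewhere on the path, and cut the path at the first such parameter. We obtain a path of tails leading from $O$ to a tail of depth $a_*$. Along it, $\eta_0$ is continuous, positive at the beginning, and negative at the end by Lemma \ref{lem:over}.
\end{proof}

We fix such a tail and translate it so that $\xi_0=0$. By \eqref{eq:tau}, $u'(0)=u'''(0)=0$. The even extension of $u$ is thus a smooth solution of \eqref{eq:ode}, and it decays exponentially with all its derivatives. We call it \emph{the pulse}.

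\section{Computation of the bounds}\label{sec:bounds}

\subsection{A lower bound for $\tau_1$}

We use the functions
\begin{equation}\label{eq:functions}
\begin{gathered}
\up(a)=\sqrt{a|g(-a)|}+\tfrac23a\,\ue(a),\qquad
R(h)=\frac1h\Big(e^h-1-h-\frac{h^2}2-\frac{h^3}6\Big),\\
\Phi(h)=g(h)+\sqrt{2/g(h)}\,\big(\tfrac35e^h-1\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lower}
For a tail of depth $a$, the following hold.
\begin{enumerate}
\item[(i)] $\up(a)\le|p_3|\le2\sqrt{g(h)}$.
\item[(ii)] $\ue(a)|p_3|\le\frac14c^2h+R(h)/p_3^2$.
\item[(iii)] $\eta\ge1$ on $[\xi_1,\xi_2]$.
\item[(iv)] If $h\ge1.8$, then $\tau_1\ge\Phi(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ue=\ue(a)$. On $[\xi_2,\xi_4]$ we regard $P=|p|$ as a function of $u\in[-a,h]$, so that $PP_u=\eta P-g(u)$.

(i) Let $\omega^2=|g(-a)|/a$ and $S(u)=\omega\sqrt{a^2-u^2}$. On $(-a,0]$, convexity gives $-g(u)\ge\omega^2|u|=SS_u$, so $P_u\ge\ue+SS_u/P$. Put $B=S+\frac23\ue(u+a)$, where $\ue(u+a)$ is a product. Since $2(u+a)S_u\le S\le B$,
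\[
B_u-\ue-\frac{SS_u}B=\frac{\ue}3\left(\frac{2(u+a)S_u}B-1\right)\le0 .
\]
Thus $B-P$ vanishes at $-a$ and is nonincreasing wherever it is positive. Hence $|p_3|\ge B(0)=\up(a)$. For the upper bound, the monotonicity of $\rho$ and Lemma \ref{lem:g}(iii) give $\frac12p_3^2\le G(h)\le2g(h)$.

(ii) By \eqref{eq:energy}, the function $z=P^{3/2}$ satisfies
\[
\tfrac23z_{uu}=-\tfrac12c^2P^{-1/2}-W(u)P^{-5/2},\qquad \tfrac23z_u(0)=\eta_3|p_3|^{1/2}>0 .
\]
Let $s\in(0,h)$ be the first positive value of $u$ at which $P=|p_3|$. Integrating twice and using $P\ge|p_3|$ on $[0,s]$, we find
\[
0\ge\eta_3|p_3|^{1/2}s-\tfrac14c^2|p_3|^{-1/2}s^2-|p_3|^{-5/2}sR(s).
\]
This implies (ii), because $R$ is increasing.

(iii) We first check that $\ue+|p_3|/3\ge1$. This is clear if $\ue\ge1$. If $\ue<\frac12$, then Table \ref{tab} shows that $c<0.005$ and $a>13$, so $|p_3|\ge|g(-13)|>3$. If $\frac12\le\ue<1$, then $g'\ge1+g/3$ (Lemma \ref{lem:g}) and $c\le1$ give $|g(-a)|\ge\frac32(1-\ue^2)$. As $a\ge|g(-a)|$, part (i) yields
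\[
\tfrac13|p_3|\ge\tfrac12(1-\ue^2)(1+\tfrac23\ue)\ge1-\ue .
\]
On $[\xi_1,\xi_3]$ we have $g(u)\ge0$ and $\eta'\le\frac12(\eta^2-1)-\frac13g(u)$. If $\eta<1$ at a point of $[\xi_1,\xi_2]$, then $0<\eta<1$ on $[\xi_2,\xi_3]$, and there $(\eta-p/3)'\le\eta p/3\le0$. This gives the contradiction $1>\eta_2\ge\eta_3+|p_3|/3\ge1$.

(iv) By Lemma \ref{lem:g}(v) we may assume $\tau_1\le\frac32g(h)^{3/2}$. On $[\xi_1,\xi_2]$ we have $u'''\le\tau\le\tau_1$, and so
\[
u(\xi_2-t)\ge h-\tfrac12g(h)t^2-\tfrac16\tau_1t^3\qquad(0\le t\le\xi_2-\xi_1).
\]
For $t\le t_*:=\sqrt{2/g(h)}$, the right-hand side is at least $h-1-1/\sqrt2>0$. Hence $t_*<\xi_2-\xi_1$. The mean of the right-hand side over $[0,t_*]$ is at least $h-\frac13-\frac{\sqrt2}8\ge h+\log\frac35$. By (iii) and Jensen's inequality,
\[
\tau_1=\eta_2g(h)+\int_{\xi_1}^{\xi_2}(e^u-1)\ge g(h)+t_*\big(\tfrac35e^h-1\big).\qedhere
\]
\end{proof}

\subsection{An upper bound for $\tau_1$}

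Consider a tail with $\eta_0\ge0$. Then $\tau_0\le0<\tau_1$, and we place the origin at the zero of $\tau$ in $[\xi_0,\xi_1)$. For the pulse this agrees with $\xi_0=0$. Define
\[
\ell=\xi_1+\frac2c\arctan\frac c{\eta_1},\qquad\Lambda=c\ell .
\]
Let $\hp=p$ and $\htau=\tau$ on $[0,\xi_1]$, and let
\[
\hp(x)=\frac{\tau_1}{c^2}\big(1-\cos c(\ell-x)\big),\qquad\htau(x)=\tau_1\qquad\text{on }[\xi_1,\ell].
\]
Since $\tau_1=\frac12(\eta_1^2+c^2)p_1$ and $p'(\xi_1)=-\eta_1p_1$, the values and the first derivatives match at $\xi_1$. Therefore $\hp\in C^2[0,\ell]$ and
\begin{equation}\label{eq:hat}
\hp''+c^2\hp=\htau,\qquad\hp(\ell)=\hp'(\ell)=0,\qquad\htau(0)=0,\qquad0\le\htau'\le1 .
\end{equation}
Moreover $\htau'$ is nonincreasing. On $[\xi_1,\ell]$, the function $\hp$ satisfies \eqref{eq:energy} with $W$ replaced by $0$. As $\hp>0$ on $(0,\ell)$, inequality \eqref{eq:sqrt} gives $\Lambda\le2\pi$. Multiplying \eqref{eq:hat} by $\sin cx$ and integrating by parts, we obtain
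\begin{equation}\label{eq:moment}
\int_0^\ell\htau'(x)\,(\cos cx-\cos\Lambda)\,dx=c\int_0^\ell\htau\sin cx\,dx=c^2\hp(0)\ge0 .
\end{equation}

\begin{lemma}\label{lem:upper}
If $\eta_0\ge0$, then $\tau_1\le4.5/c$ and $|p_3|\le4.5\,c^{-1/3}$.
\end{lemma}

\begin{proof}
Since $c\tau_1\le\Lambda$, we may assume $\Lambda\in[4.5,2\pi]$ for the first claim. By \eqref{eq:moment},
\[
c\tau_1(1+\cos\Lambda)\le c\int_0^\ell\htau'(x)\,(1+\cos cx)\,dx\le\Lambda+\sin\Lambda .
\]
The function $\Lambda+\sin\Lambda-4.5(1+\cos\Lambda)$ is negative at $4.5$ and at $2\pi$. In between, its derivative changes sign once, from negative to positive. So it is negative throughout, and $c\tau_1\le4.5$.

If $h\ge1.8$, Lemmas \ref{lem:lower}(iv) and \ref{lem:g}(v) now give $0.42\,g(h)^{3/2}\le4.5/c$. This also holds if $h<1.8$, as then $g(h)<2.6$. The second claim follows from $|p_3|\le2\sqrt{g(h)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:over}]
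Suppose that $a=a_*$ and $\eta_0\ge0$. If $c<0.005$, then
$|p_3|\ge\up(a_*)\ge a_*^{3/4}=c^{-3/4}>4.5\,c^{-1/3}$,
which contradicts Lemma \ref{lem:upper}. If $c\ge0.005$, then $\ue(a_*)\ge\eta_*$ and $|p_3|\ge p_*$. Table \ref{tab} shows that $\eta_*p_*>\frac14c^2h_*+R(h_*)/p_*^2$, so Lemma \ref{lem:lower}(ii) forces $h>h_*$. Then $\tau_1\ge\Phi(h_*)>4.5/c$, again a contradiction.
\end{proof}

\subsection{Bounds for the pulse}

From now on $u$ is the pulse. Then $\hp(0)=0$, and the integrals in \eqref{eq:moment} vanish. Since $\eta_1\ge1\ge c$, we have $c\xi_1\ge\Lambda-\pi/2$. We also note that
\begin{equation}\label{eq:ratio}
p(x)/\sin cx\ \text{ is nondecreasing for }0<x<\min\{\xi_1,\pi/c\},
\end{equation}
because $p'\sin cx-cp\cos cx=\int_0^x\tau(s)\sin cs\,ds\ge0$. We write $\sinc t=(\sin t)/t$.

\begin{lemma}[Bound on $\Lambda$]\label{lem:Lambda}
We have $4.49\le\Lambda\le5\pi/3$. In particular $c\xi_1\ge2.9$.
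\end{lemma}

\begin{proof}
From $\int_0^\ell\htau\sin cx=0$ we get $\Lambda>\pi$. The nonincreasing function $\htau'$ is a positive superposition of indicator functions of intervals $[0,t]$, and $\sinc\ge-0.22$. Hence $\tau_1\cos\Lambda=\int_0^\ell\htau'\cos cx\ge-0.22\,\tau_1$, which gives $\Lambda\ge4.49$.

For the upper bound we use twice the following fact. If $\int F=0$ and $F$ changes sign once, from positive to negative, then $\int wF\ge0$ for nonincreasing $w$, and $\int wF\le0$ for nondecreasing $w$. First take $F=(\cos cx-\cos\Lambda)\tau'$ on $(0,\xi_1)$, with the decreasing weight $w=|u|/\tau'=|u|/(1-e^{-|u|})$. An integration by parts gives
\[
0\le c\int_0^{\xi_1}|u|\,(\cos cx-\cos\Lambda)\,dx=\int_0^{\xi_1}(\sin cx-cx\cos\Lambda)\,p\,dx .
\]
Suppose $\Lambda>5\pi/3$. Then $\cos\Lambda>\frac12$ and $c\xi_1>\pi$. The last integrand is negative for $cx>\pi$, so
\[
\int_0^{\pi/c}\big(\sin cx-\tfrac12cx\big)\,p\,dx>0 .
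\]
However, $F=(\sin cx-\frac12cx)\sin cx$ has integral zero over $(0,\pi/c)$. The weight \eqref{eq:ratio} then gives the opposite inequality.
\end{proof}

We now compare the trough with the tail. Put
\[
\hat K=\int_0^\ell\hp^2,\qquad\hat A=\int_0^\ell\hp'^2,\qquad K_T=\int_{\xi_1}^\infty p^2 .
\]

\begin{lemma}[Bounds on $\hat A$ and $K_T$]\label{lem:K}
We have $\hat A\le\frac35c^2\hat K$ and $\hat K\ge6.5\,K_T$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:energy} gives $\frac32\hat A-\frac12c^2\hat K=\int_0^{\xi_1}W(u)$. By \eqref{eq:hat} and the convexity of $W$,
\[
c^2\hat K-\hat A=\int_0^\ell\htau\hp\ge\int_0^{\xi_1}\tau u'=\int_0^{\xi_1}u(e^u-1)\ge\int_0^{\xi_1}W(u).
\]
Together these give the first claim.

Let $\nu=\pi/\Lambda\in[0.6,0.7]$ and $s=\eta_1/c\ge1$. By concavity, $\htau\ge\tau_1\min\{1,x/\xi_1\}$. Therefore
\[
c^2(1-\nu^2)\int_0^\ell\hp\sin\nu cx=\int_0^\ell\htau\sin\nu cx\ge\frac{\tau_1}{\nu c}\big(1+\sinc\nu c\xi_1\big).
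\]
Since $\tau_1=\frac12c^2(1+s^2)p_1$, Bessel's inequality yields
\[
\hat K\ge\frac{\big[(1+s^2)(1+\sinc\nu c\xi_1)\big]^2}{2\pi\nu(1-\nu^2)^2}\,\frac{p_1^2}c .
\]
The denominator $2\pi\nu(1-\nu^2)^2$ is largest at $\nu=0.6$, where it is below $1.545$. The bracket is at least $2.58$. For $s\ge\frac43$ this is clear, since $\nu c\xi_1<\pi$. For $1\le s\le\frac43$ it follows from $\nu c\xi_1=\pi-2\nu\arctan(1/s)\le2.37$ and $\sinc2.37\ge0.29$. Hence $\hat K\ge4.3\,p_1^2/c$. On the other hand, \eqref{eq:tau}, \eqref{eq:astar} and \eqref{eq:damp} give $\frac12p_1^2=\int_{\xi_1}^\infty\eta p^2\ge0.76\,cK_T$.
\end{proof}

\section{Stability Analysis}\label{sec:stability}

Let $Q(\phi)$ and $Q_T(\phi)$ be the integrals of $\phi''^2-c^2\phi'^2+e^u\phi^2$ over $(0,\infty)$ and over $(\xi_1,\infty)$, respectively.

\subsection{Reduction to a bounded interval}

\begin{lemma}\label{lem:tail}
If $\phi\in H^2(\xi_1,\infty)$ and $\phi'(\xi_1)=0$, then
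\[
Q_T(\phi)\ge0.37\,c^2\int_{\xi_1}^\infty\phi'^2\qquad\text{and}\qquad Q_T(\phi)\ge\tfrac13c^3\phi(\xi_1)^2 .
\]
\end{lemma}

\begin{proof}
All integrals are over $(\xi_1,\infty)$. We claim that there are constants $m,\beta$ with
\begin{equation}\label{eq:const}
Q_T(\phi)\ge\int\phi''^2-\beta\phi'^2+m^2\phi^2,\qquad m\ge0.685\,c^2,\quad2m-\beta\ge0.37\,c^2 .
\end{equation}
If $c\ge0.005$, this holds with $m=0.685\,c^2$ and $\beta=c^2$, by \eqref{eq:astar} and $u\ge-a_*$.

Let $c<0.005$. To the right of $\xi_4$, the monotonicity of $\rho$ gives $p^2\le a^2-u^2$ while $u\le0$. Hence $u<0$ on $(\xi_3,\xi_4+\pi/2)$, and there $\eta'\ge\frac12\eta^2-1$. Since $\int_2^\infty(\frac12s^2-1)^{-1}ds<\pi/2$ and $\eta$ does not blow up, $\eta_3\le2$. By \eqref{eq:tau} and Lemma \ref{lem:upper},
\[
T:=|\tau_3|\le9.1\,c^{-1/3}\le1/(3c).
\]
By Lemma \ref{lem:id}, $\tau$ decreases from $\tau_1\ge T$ to $-T$ on $[\xi_1,\xi_3]$, and $|\tau|\le T$ afterwards. So $\sigma=\min\{\tau,T\}$ satisfies $|\sigma|\le T$, $\sigma(\xi_1)=T$ and $\sigma'\ge1-e^u$. Consequently
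\[
\int e^u\phi^2\ge\int(1-\sigma')\phi^2\ge\int\phi^2+2\sigma\phi\phi'\ge\int\tfrac12\phi^2-2T^2\phi'^2 .
\]
Using $e^u\ge8c^4e^u$, we obtain \eqref{eq:const} with $m=2c^2$ and $\beta=3c^2$.

For $r\ge0$, expanding $\int(\phi''+r\phi'+m\phi)^2\ge0$ gives
\[
\int\phi''^2+m^2\phi^2\ge(2m-r^2)\int\phi'^2+rm\,\phi(\xi_1)^2 .
\]
The choices $r=0$ and $r=c/2$ prove the lemma.
\end{proof}

Now let $\phi\in H^2(0,\infty)$ with $\phi'(0)=0$. Put $\alpha=\phi'(\xi_1)/p'(\xi_1)$, and define
\[
\phi_T=\phi-\alpha p\ \text{ on }[\xi_1,\infty),\qquad
\psi=\begin{cases}\phi'&\text{on }[0,\xi_1],\\ \alpha\hp'&\text{on }[\xi_1,\ell].\end{cases}
\]
Then $\phi_T'(\xi_1)=0$ and $\psi\in H^1_0(0,\ell)$. We write $\mathcal S(\psi)=\int_0^\ell\psi'^2-c^2\psi^2$.

\begin{lemma}\label{lem:split}
With this notation,
\begin{gather}
Q(\phi)=\mathcal S(\psi)+Q_T(\phi_T)+\int_0^{\xi_1}e^u\phi^2,\label{eq:split}\\
\int_0^\ell\hp\psi=\int_0^\infty p\phi'-\int_{\xi_1}^\infty p\phi_T',\qquad\int_0^\ell\psi=\phi_T(\xi_1)-\phi(0).\label{eq:lin}
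\end{gather}
\end{lemma}

\begin{proof}
We have $Lp=0$, and $p'''+c^2p'=1-e^u$ vanishes at $\xi_1$. So the bilinear form of $Q_T$ satisfies $Q_T(p,\chi)=-p''(\xi_1)\chi'(\xi_1)$ for all $\chi\in H^2(\xi_1,\infty)$. Hence
\[
Q_T(\phi)=Q_T(\phi_T)-\alpha^2p'(\xi_1)p''(\xi_1).
\]
On $[\xi_1,\ell]$ we have $\psi''+c^2\psi=0$, so $\int_{\xi_1}^\ell\psi'^2-c^2\psi^2=-\alpha^2p'(\xi_1)p''(\xi_1)$ as well. This proves \eqref{eq:split}. For \eqref{eq:lin}, note that $\int_{\xi_1}^\ell\hp\psi=-\frac12\alpha p_1^2=\alpha\int_{\xi_1}^\infty pp'$ and $\int_{\xi_1}^\ell\psi=-\alpha p_1$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\phi\in H^2(0,\infty)$ be nonzero with $\phi'(0)=0$, and let $K=\int_0^\infty p^2$. Then
\begin{equation}\label{eq:hess}
Q(\phi)+\frac{4c^2}K\Big(\int_0^\infty p\phi'\Big)^2>0 .
\end{equation}
If in addition $\phi(0)=0$, then $Q(\phi)>0$.
\end{lemma}

\begin{proof}
If $\psi=0$, then $\phi_T\ne0$ and both claims follow from \eqref{eq:split} and Lemma \ref{lem:tail}. Assume $\psi\ne0$. In the orthonormal sine basis of $L^2(0,\ell)$,
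\[
\mathcal S(\psi)=\sum_{n\ge1}m_n\psi_n^2,\qquad m_n=c^2(\beta_n-1),\qquad\beta_n=(n\pi/\Lambda)^2 .
\]
By Lemma \ref{lem:Lambda}, $0.36\le\beta_1<1$ and $\beta_2\ge1.44$. For $F\in L^2(0,\ell)$ put $\mathcal C(F)=-\sum_{n\ge1}F_n^2/m_n$. Then
\begin{equation}\label{eq:rankone}
\mathcal C(F)>M>0\quad\Longrightarrow\quad\mathcal S(\psi)+\frac1M\Big(\int_0^\ell F\psi\Big)^2>0 .
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives
\[
F_1^2\psi_1^2\le\Big(M+\sum_{n\ge2}\frac{F_n^2}{m_n}\Big)\Big(\frac1M\Big(\int_0^\ell F\psi\Big)^2+\sum_{n\ge2}m_n\psi_n^2\Big),
\]
and the first factor is smaller than $F_1^2/|m_1|$.

Take $F=\hp$. For every $\beta=\beta_n$,
\[
\frac1{1-\beta}-\frac{0.8-\beta}{0.2816}=\frac{(\beta-0.36)(\beta-1.44)}{0.2816\,(\beta-1)}\ge0 .
\]
Summing against $F_n^2$ and using Lemma \ref{lem:K}, we get
\[
c^2\mathcal C(\hp)\ge\frac{0.8\hat K-\hat A/c^2}{0.2816}\ge0.71\,\hat K .
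\]
By \eqref{eq:lin} and Lemma \ref{lem:tail},
\[
\Big(\int_0^\ell\hp\psi\Big)^2\le M\left(\frac{4c^2}K\Big(\int_0^\infty p\phi'\Big)^2+Q_T(\phi_T)\right),\qquad M=\frac K{4c^2}+\frac{K_T}{0.37c^2}.
\]
Since $K\le\hat K+K_T$, Lemma \ref{lem:K} gives $c^2M\le0.25\hat K+2.96K_T<0.71\hat K$. Now \eqref{eq:hess} follows from \eqref{eq:split} and \eqref{eq:rankone}.

Next take $F=1$. Then $\mathcal C(1)=\int_0^\ell y$, where $y''+c^2y=1$ and $y(0)=y(\ell)=0$. As $\pi<\Lambda<2\pi$,
\[
\mathcal C(1)=c^{-3}\big(\Lambda-2\tan(\Lambda/2)\big)>3c^{-3}.
\]
If $\phi(0)=0$, then \eqref{eq:lin} and Lemma \ref{lem:tail} give $(\int_0^\ell\psi)^2\le3c^{-3}Q_T(\phi_T)$. So $Q(\phi)>0$ by \eqref{eq:split} and \eqref{eq:rankone}.
\end{proof}

\subsection{The spectrum of $L$ and the sign of $\theta$}

Below, $C$ denotes absolute constants.

\begin{lemma}\label{lem:negative}
There is $\phi\in H^2(0,\infty)$ with $\phi'(0)=0$ such that
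\[
Q(\phi)\le-0.7\,c^{-5},\qquad\|\phi'\|_2^2\le Cc^{-7},\qquad\|\phi\|_2^2\le Cc^{-9}.
\]
\end{lemma}

\begin{proof}
Let $\delta=p_1/\eta_1\le p_1$. Take $\phi=u-\delta$ on $[0,\xi_1]$ and $\phi=-p/\eta_1$ on $[\xi_1,\infty)$. This function is $C^1$, and $\phi_T=0$. With $y=-u\ge0$ on $[0,\xi_1]$, we have
\[
\int_0^{\xi_1}p'^2-c^2p^2=-\eta_1p_1^2-\int_0^{\xi_1}y(1-e^{-y}),\qquad
Q_T(\phi)=\frac{\eta_1^2-c^2}{2\eta_1}p_1^2=\eta_1p_1^2-\delta\tau_1 .
\]
Since $\tau_1=\int_0^{\xi_1}(1-e^{-y})$, it follows that
\begin{equation}\label{eq:Qneg}
Q(\phi)=-\int_0^{\xi_1}y+\int_0^{\xi_1}e^{-y}(y+y^2)+\int_0^{\xi_1}\delta\big[e^{-y}(2y+\delta+1)-1\big].
\end{equation}
The second integrand is at most $0.85$. For the third, note that $p''+c^2p\ge0$ on $[0,\xi_1]$ and $\eta_1\ge c$. Hence
\[
p(\xi_1-t)\ge p_1(\cos ct+\sin ct)\ge p_1\qquad(0\le ct\le\pi/2).
\]
On $[\xi_1-\frac\pi{2c},\xi_1]$ we change variables to $y$, and see that this interval contributes at most $\delta(3+\delta)/p_1-\frac\pi2\delta\le3$. On the rest of $[0,\xi_1]$ we have $y\ge2p_1\ge2\delta$. There the third integrand is at most $\frac y2[e^{-y}(\frac52y+1)-1]_+\le0.15$. Thus $Q(\phi)\le-\int_0^{\xi_1}y+\xi_1+3$.

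Let $a_0=-u(0)$ and $q=p'(0)=|g(-a_0)|$. By \eqref{eq:ratio} and Lemma \ref{lem:Lambda}, $p\ge qc^{-1}\sin cx$ for $0\le cx\le2.9$. So $a_0\ge1.97\,q/c^2$. Lemma \ref{lem:g}(iv) gives first $2+a_0\ge2a_0^2/q^2\ge7.7c^{-4}$, and then $q^2\ge2a_0-2\ge9c^{-4}$. Therefore
\[
\int_0^{\xi_1}y=\int_0^{\xi_1}xp\ge qc^{-3}(\sin2.9-2.9\cos2.9)\ge9c^{-5}.
\]
As $\xi_1\le5.3/c$, the bound on $Q(\phi)$ follows.

Finally, \eqref{eq:hat} and Lemma \ref{lem:upper} give $0\le\hp\le\tau_1\ell/c\le Cc^{-3}$. This implies the norm bounds on $[0,\xi_1]$, and also $K_T\le Cc^{-7}$. Multiplying \eqref{eq:ode} by $u$ gives $\int_{\xi_1}^\infty p'^2\le\eta_1p_1^2+c^2K_T$. As $\eta_1\ge1$, the bounds hold on $[\xi_1,\infty)$ too.
\end{proof}

\begin{lemma}\label{lem:L}
The operator $L$ has exactly one negative eigenvalue, counted with multiplicity. It is nonnegative on odd functions, its kernel is spanned by $p$, and $\theta>0$.
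\end{lemma}

\begin{proof}
The essential spectrum of $L$ is $[1-c^4/4,\infty)$, and $L$ preserves parity. If $\phi$ is odd, subtracting a multiple of $p$ does not change $\langle L\phi,\phi\rangle$ and achieves $\phi(0)=\phi'(0)=0$. By Lemma \ref{lem:positive}, $L$ is therefore nonnegative on odd functions, with kernel spanned by $p$.

By \eqref{eq:hess}, the form of $L$ is positive on the even functions orthogonal to $u''$. So $L$ has at most one nonpositive even eigenvalue. By Lemma \ref{lem:negative} there is one, and it is negative.

Let $\chi=L^{-1}u''$ be the even solution, and let $J=\langle\chi,u''\rangle=\langle L\chi,\chi\rangle$. Inequality \eqref{eq:hess} for $\chi$ reads $J+4c^2J^2/\|u'\|_2^2>0$. In particular $J\ne0$, and every even function has the form $t\chi+\phi$ with $\phi\perp u''$. On this function the form equals $t^2J+\langle L\phi,\phi\rangle$. Since the form takes negative values, $J<0$. Hence $\|u'\|_2^2+4c^2J<0$, and $\theta>0$ by \eqref{eq:theta}.
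\end{proof}

\subsection{Transverse modes}

The functions $\cos k_n(x_2+d_2)$, with $k_n=n\pi/(2d_2)$ and $n\ge0$, decompose $D\mathbb F(u)$ into the operators $L_{k_n}$ on $L^2(\R)$, where $L_k=(\partial_x^2-k^2)^2+c^2\partial_x^2+e^u$. Their essential spectra lie in $[1-c^4/4,\infty)$, and
\begin{equation}\label{eq:Lk}
\langle L_k\phi,\phi\rangle=\langle L\phi,\phi\rangle+2k^2\|\phi'\|_2^2+k^4\|\phi\|_2^2 .
\end{equation}
We will use the elementary inequality
\begin{equation}\label{eq:symbol}
(\zeta^2+k^2)^2-c^2\zeta^2\ge(4k^2-c^2)\zeta^2\ge0\qquad(\zeta\in\R,\ k\ge c/2).
\end{equation}

\begin{lemma}\label{lem:Lk}
There is $k_c\in[c/C,c/2)$ with the following properties. For $k>k_c$, the operator $L_k$ is positive definite. For $k=k_c$ it is nonnegative, and its kernel is spanned by an even function. For $0<k<k_c$ it is invertible and has exactly one negative eigenvalue.
\end{lemma}

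\begin{proof}
By \eqref{eq:Lk}, the bottom of the spectrum of $L_k$ is continuous and strictly increasing in $k\ge0$. It is negative for $k\le c/C$ by Lemma \ref{lem:negative}. It is positive for $k=c/2$, since then \eqref{eq:symbol} gives $\langle L_k\phi,\phi\rangle\ge\int e^u\phi^2$, which excludes nonpositive eigenvalues. Let $k_c$ be its zero. For $k>0$, \eqref{eq:Lk} and Lemma \ref{lem:L} show that $L_k$ has at most one nonpositive eigenvalue and is positive on odd functions.
\end{proof}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. For every $c\in(0,1]$, equation \eqref{eq:ode} has a nontrivial, even, smooth and exponentially decaying solution $\tu$, and there is a number $D(c)$ with $\pi/c<D(c)\le C/c$, such that:
\begin{enumerate}
\item[(i)] If $d_2<D(c)$, then $D\mathbb F(\tu)$ has exactly one negative eigenvalue on $L^2(\Omega)$, its kernel is spanned by $\partial_{x_1}\tu$, and $\theta>0$. The wave $\tu$ is orbitally stable in $X$.
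\item[(ii)] If $d_2>D(c)$, then $\tu$ is orbitally unstable.
\end{enumerate}
In the class of functions even in $x_2$, the same holds with $2D(c)$ in place of $D(c)$.
\end{theorem}

\begin{proof}
Let $\tu$ be the pulse, let $p=\tu'$, and put $D(c)=\pi/(2k_c)$. The bounds on $D(c)$ follow from Lemma \ref{lem:Lk}.

(i) Here $k_n>k_c$ for all $n\ge1$, so the spectral statements follow from Lemmas \ref{lem:L} and \ref{lem:Lk}. For stability we use the energy--momentum method of \cite{GSS}. Inner products are now taken over $\Omega$. The point $\tU$ is critical for $\mathcal E+c\mathcal P$. For $Z=(\phi,w)\in X$ and $\chi=w+c\,\partial_{x_1}\phi$, the Hessian $\mathcal B$ of this functional and the derivative of $\mathcal P$ are
\[
\mathcal B(Z)=\langle D\mathbb F(\tu)\phi,\phi\rangle+\|\chi\|_2^2,\qquad
D\mathcal P(\tU)Z=\langle\chi,p\rangle-2c\langle\partial_{x_1}\phi,p\rangle .
\]
If $D\mathcal P(\tU)Z=0$, then $\|\chi\|_2^2\ge4c^2\langle\partial_{x_1}\phi,p\rangle^2/\|p\|_2^2$. Apply \eqref{eq:hess} to the even part of the mode $n=0$ of $\phi$, Lemma \ref{lem:L} to its odd part, and Lemma \ref{lem:Lk} to the other modes. This shows that $\mathcal B(Z)>0$ unless $Z$ is a multiple of $\partial_{x_1}\tU$.

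It follows that, for large $M$, the form $\mathcal B+M(D\mathcal P(\tU)\,\cdot)^2$ is coercive on the orthogonal complement of $\partial_{x_1}\tU$ in $X$. Otherwise there would be unit vectors $Z_j$ in this complement with $\mathcal B(Z_j)+j(D\mathcal P(\tU)Z_j)^2\le1/j$. Now $\mathcal B$ is a coercive form plus the weakly continuous term $\int(e^{\tu}-1)\phi^2$. So every weak limit $Z$ satisfies $D\mathcal P(\tU)Z=0$ and $\mathcal B(Z)\le0$, and must vanish. Then $\liminf\mathcal B(Z_j)>0$, a contradiction.

The functional $\mathcal V=\mathcal E+c\mathcal P+\frac M2(\mathcal P-\mathcal P(\tU))^2$ is smooth, conserved and translation invariant. If $U$ is close to $\mathcal O$, its difference from a nearest point of $\mathcal O$ is orthogonal to $\mathcal O$. Taylor's formula then gives
\[
\mathcal V(U)-\mathcal V(\tU)\ge\epsilon_0\operatorname{dist}_X(U,\mathcal O)^2
\]
with some $\epsilon_0>0$. Since $U(t)$ is continuous, orbital stability follows.

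(ii) Now $k=k_1<k_c$. As in the criterion of \cite{RT}, the single negative eigenvalue of $L_k$ produces a growing mode. The function $e^{\lambda t}\phi(x_1-ct)\cos k(x_2+d_2)$ solves the linearization of \eqref{eq:pde} if $(L_k-2c\lambda\partial_x+\lambda^2)\phi=0$. For $\lambda\ge0$ this means $(I+\mathcal K_\lambda)\phi=0$, where
\[
\mathcal K_\lambda=\big((\partial_x^2-k^2)^2+c^2\partial_x^2+1-2c\lambda\partial_x+\lambda^2\big)^{-1}(e^{\tu}-1).
\]
These operators are compact on the real space $H^2(\R)$, depend continuously on $\lambda$, and tend to $0$ as $\lambda\to\infty$. In the inner product defined by $(\partial_x^2-k^2)^2+c^2\partial_x^2+1$, the operator $I+\mathcal K_0$ is self-adjoint and its form is that of $L_k$. By Lemma \ref{lem:Lk}, it is invertible with Leray--Schauder index $-1$. The index is $+1$ for large $\lambda$, so $I+\mathcal K_\lambda$ has a nontrivial kernel for some $\lambda>0$.

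We pass to nonlinear instability by the argument of \cite{HPW}. Let $\Psi$ be the time-one map of \eqref{eq:pde}, followed by the translation that brings the wave back. It fixes every point of $\mathcal O$, and $A=D\Psi(\tU)$ has spectral radius $r\ge e^\lambda>1$. A spectral point of modulus $r$ is an approximate eigenvalue. Taking the real or imaginary part of an approximate eigenvector, we find for each $n$ a vector $Z\in X$ with
\[
\|A^jZ\|\le2r^j\quad(0\le j\le n+1),\qquad\|A^{n+1}Z-A^nZ\|\ge\tfrac14(r-1)r^n .
\]
Let $U_j=\Psi^j(\tU+\epsilon r^{-n}Z)$. We have $\|A^j\|=O(r^{3j/2})$ and $\Psi(\tU+Y)=\tU+AY+O(\|Y\|^2)$. For small $\epsilon$, independent of $n$, the discrete Duhamel formula gives by induction
\[
\|U_j-\tU-\epsilon r^{-n}A^jZ\|\le C_1\epsilon^2r^{2(j-n)}\qquad(0\le j\le n+1),
\]
where $C_1$ does not depend on $n$ or $\epsilon$. For a small fixed $\epsilon$ we get $\|\Psi(U_n)-U_n\|\ge\epsilon(r-1)/8$. The map $\Psi-I$ vanishes on $\mathcal O$ and is Lipschitz on bounded sets. So $\operatorname{dist}_X(U_n,\mathcal O)$ is bounded below independently of $n$, while $U_0\to\tU$ as $n\to\infty$. This proves (ii).

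Functions even in $x_2$ involve only the modes with even $n$. Replacing $k_1$ by $k_2=2k_1$ gives the last statement.
\end{proof}

Since planar data remain planar, part (i) contains the orbital stability of $\tu$ in $H^2(\R)\times L^2(\R)$ for the one-dimensional beam equation. The next theorem describes when non-planar waves can appear.

\begin{theorem}\label{thm:2d}
If $0<cd_2\le\pi$, every weak solution $u\in H^2_N$ of \eqref{eq:profile} is planar. For every $c\in(0,1]$, a curve of pairs $(d_2,u)$, with $u$ a non-planar traveling wave of speed $c$, bifurcates from $(D(c),\tu)$.
\end{theorem}

\begin{proof}
Let $\bar u(x_1)$ be the mean of $u$ over $x_2$, and let $\phi=u-\bar u$. Testing \eqref{eq:profile} with $\phi$ gives
\[
\int_\Omega\big[(\Delta\phi)^2-c^2(\partial_{x_1}\phi)^2\big]+\int_\Omega(e^u-e^{\bar u})(u-\bar u)=0 .
\]
If $cd_2\le\pi$, then $k_n\ge c/2$ for $n\ge1$, so the first integral is nonnegative by \eqref{eq:symbol}. Hence $u=\bar u$.

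For the second claim, put $k=\pi/(2d_2)$ and use the variable $y=k(x_2+d_2)\in(0,\pi)$. Then $\mathbb F$ is a smooth map of $(k,u)$ into $L^2$, where $u\in H^4$ satisfies the boundary conditions. We restrict it to functions even in $x_1$. It vanishes at $(k,\tu)$ for all $k$. By Lemmas \ref{lem:L} and \ref{lem:Lk}, its linearization at $k=k_c$ is self-adjoint and Fredholm, with a one-dimensional kernel spanned by a function $\phi(x_1)\cos y$. The transversality condition holds because, by \eqref{eq:Lk},
\[
\partial_k\langle L_k\phi,\phi\rangle=4k\|\phi'\|_2^2+4k^3\|\phi\|_2^2>0 .
\]
The theorem on bifurcation from a simple eigenvalue \cite{CR} gives solutions $u=\tu+s\phi\cos y+o(s)$ with $k=k_c+o(1)$. They are non-planar for small $s\ne0$.
\end{proof}

\section{Appendix}

We collect the properties of $g$ and $\Phi$ used above.

\begin{lemma}\label{lem:g}
\begin{enumerate}
\item[(i)] The function $g$ is analytic, increasing and convex, and $g'(0)=1$. In particular, $g(u)/u$ is increasing, and $|g(u)|\le|u|$ for $u\le0$.
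\item[(ii)] $g'\ge1+g/3$ on $\R$.
\item[(iii)] $G(h)\le2g(h)$ for $h\ge0$.
\item[(iv)] $\max\{2a-2,\,2a^2/(2+a)\}\le g(-a)^2\le2a$ for $a\ge0$.
\item[(v)] On $[1.8,\infty)$, the function $\Phi$ is increasing and $0.42\,g^{3/2}\le\Phi\le\frac32g^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $g(u)=u\sqrt{2W(u)/u^2}$, where the radicand is analytic, positive, and equal to $1$ at $0$. Moreover $gg'=e^u-1$ and $g^3g''=2e^u(\sinh u-u)$ both have the sign of $u$.

(ii) Let $\kappa=g'-1-g/3$. From $gg''=1+gg'-g'^2$ one computes
\[
\big(e^{-2u/3}g^2\kappa\big)'=e^{-2u/3}g\,\big(\kappa^2+\tfrac19g^2\big).
\]
So $e^{-2u/3}g^2\kappa$ attains its minimum, which is $0$, at $u=0$.

(iii) For $u\ge0$ we have $g^2\le2(e^u-1)=2gg'$. Thus $g\le2g'$, and we integrate.

(iv) This follows from $\max\{0,(2-a)/(2+a)\}\le e^{-a}\le1$.

(v) For $h\ge1.8$ we have $e^h\le g^2$ and $g\ge2.54$. Hence $\Phi\le(2.54^{-1/2}+\frac35\sqrt2)g^{3/2}\le\frac32g^{3/2}$. The lower bound follows from $\frac35e^h-1\ge\frac35W(h)=\frac3{10}g^2$. Finally, $g'/g=(e^h-1)/g^2\le1$, so each of $g$, $e^hg^{-1/2}$ and $-g^{-1/2}$ is increasing.
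\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} L.~van der Aalst and M.~Cadiot, Existence and orbital stability proofs of traveling wave solutions on an infinite strip for the suspension bridge equation, arXiv:2509.16693.
\bibitem{ABL} L.~van der Aalst, J.~B.~van den Berg and J.-P.~Lessard, Periodic localized traveling waves in the two-dimensional suspension bridge equation, arXiv:2405.19759.
\bibitem{AT} C.~J.~Amick and J.~F.~Toland, Homoclinic orbits in the dynamic phase-space analogy of an elastic strut, \emph{European J. Appl. Math.} 3 (1992).
\bibitem{BF} V.~Benci and D.~Fortunato, Existence of solitons in the nonlinear beam equation, arXiv:1102.5315.
\bibitem{BBLM} J.~B.~van den Berg, M.~Breden, J.-P.~Lessard and M.~Murray, Continuation of homoclinic orbits in the suspension bridge equation: a computer-assisted proof, \emph{J. Differential Equations} 264 (2018).
\bibitem{BV} J.~B.~van den Berg and R.~C.~Vandervorst, Second order Lagrangian twist systems: simple closed characteristics, \emph{Trans. Amer. Math. Soc.} 354 (2002).
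\bibitem{BHMP} B.~Breuer, J.~Hor\'ak, P.~J.~McKenna and M.~Plum, A computer-assisted existence and multiplicity proof for travelling waves in a nonlinearly supported beam, \emph{J. Differential Equations} 224 (2006).
\bibitem{CM} Y.~Chen and P.~J.~McKenna, Traveling waves in a nonlinearly suspended beam: theoretical results and numerical observations, \emph{J. Differential Equations} 136 (1997).
\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971).
\bibitem{GSS} M.~Grillakis, J.~Shatah and W.~Strauss, Stability theory of solitary waves in the presence of symmetry, I, \emph{J. Funct. Anal.} 74 (1987).
\bibitem{HPW} D.~B.~Henry, J.~F.~Perez and W.~F.~Wreszinski, Stability theory for solitary-wave solutions of scalar field equations, \emph{Comm. Math. Phys.} 85 (1982).
\bibitem{HM} J.~Hor\'ak and P.~J.~McKenna, Traveling waves in nonlinearly supported beams and plates, in \emph{Nonlinear Equations: Methods, Models and Applications}, Birkh\"auser, 2003.
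\bibitem{IPS} V.~Iyer, R.~Parker and A.~G.~Stefanov, Existence and stability for traveling waves of fourth order semilinear wave and Schr\"odinger equations, arXiv:2512.12390.
\bibitem{KPS} T.~Kapitula, R.~Parker and B.~Sandstede, A reformulated Krein matrix for star-even polynomial operators with applications, arXiv:1909.06411.
\bibitem{NPM} K.~Nagatou, M.~Plum and P.~J.~McKenna, Orbital stability investigations for travelling waves in a nonlinearly supported beam, \emph{J. Differential Equations} 267 (2019).
\bibitem{PT} L.~A.~Peletier and W.~C.~Troy, \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}, Birkh\"auser, 2001.
\bibitem{RT} F.~Rousset and N.~Tzvetkov, A simple criterion of transverse linear instability for solitary waves, \emph{Math. Res. Lett.} 17 (2010).
\bibitem{SW} S.~Santra and J.~Wei, Homoclinic solutions for fourth order traveling wave equations, \emph{SIAM J. Math. Anal.} 41 (2009).
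\bibitem{SvdB} D.~Smets and J.~B.~van den Berg, Homoclinic solutions for Swift--Hohenberg and suspension bridge type equations, \emph{J. Differential Equations} 184 (2002).
\end{thebibliography}

\end{document}
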